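# A finitary equational axiomatisation of the regular string-to-string functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojańczyk, Lewandowski and Michno gave a complete, finitary, purely equational axiomatisation of the rational string-to-string functions. They left open its extension to the regular functions, those computed by two-way transducers. We give such an extension, by adding twelve equation schemes for duplication, reversal and unary counting. We also show that their bundle axiom is redundant and that equalities between aperiodic rational terms have proofs without groups.

## 1. Introduction

### Known results

*Types* are built from the unit type $1$ using $+$, $\times$ and lists $A^*$. The *rational terms* of [BLM] are built by composition and the functors $f+g$, $f\times g$, $f^*$ from the following atomic terms:

- identities, projections, coprojections and codiagonals;
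- unit, associativity and distributivity maps;
- list constructors and destructors at both ends, and $\mathrm{flat}:A^{**}\to A^*$;
- blocking $(A+B)^*\to A^*\times(B\times A^*)^*$ and the shifts $(A\times B)^*\times A\rightleftarrows A\times(B\times A)^*$;
- prefix multiplication in a finite group.

A function between types is *rational* if it is rational on string representations.

**Theorem R** ([BLM, §3.2 and §4]). *Rational terms denote exactly the rational functions. Two rational terms have the same denotation if and only if their equality follows from Axioms 1–16 of [BLM].*

These axioms are equation schemes. They include the category laws, functoriality, naturality of the atomic terms, terminality of $1$, and the coproduct laws.

*Regular terms* have two more atomic terms, duplication $\Delta:A\to A\times A$ and reversal $\mathrm{rev}:A^*\to A^*$. They denote exactly the regular functions ([BDK]; see [BLM, §8]). Equivalence of regular functions is decidable [Gur], and other expression languages for them are known [AFR, DGK]. The complete calculi of [BLM] and [CVDLM], however, concern one-way transducers. Axiomatising regular terms is the first open problem in [BLM, §8].

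### New results

Write $\varepsilon$, $[a]$ and $xy$ for the empty list, singletons and concatenation. Put $N=1^*$, with concatenation written $+$. For a binary string $x$, let $|x|,|x|_0,|x|_1\in N$ be its length and its numbers of zeros and ones. These are rational terms.

The system **REG** consists of the axioms of [BLM], with term variables ranging over regular terms, and the following twelve schemes.

**(P) Products.**
$$\Delta\circ f\equiv(f\times f)\circ\Delta,\quad \mathrm{fst}\circ\Delta\equiv\mathrm{id},\quad \mathrm{snd}\circ\Delta\equiv\mathrm{id},\quad(\mathrm{fst}\times\mathrm{snd})\circ\Delta\equiv\mathrm{id}.$$

**(R) Reversal.**
$$\mathrm{rev}\circ f^*\equiv f^*\circ\mathrm{rev},\quad \mathrm{rev}\circ\mathrm{rev}\equiv\mathrm{id},\quad \mathrm{rev}\circ\mathrm{flat}\equiv\mathrm{flat}\circ\mathrm{rev}\circ\mathrm{rev}^*,$$
$$\mathrm{rev}(\varepsilon)\equiv\varepsilon,\quad\mathrm{rev}[a]\equiv[a],\quad\mathrm{rev}(xy)\equiv\mathrm{rev}(y)\,\mathrm{rev}(x).$$

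**(U) Unary numbers.**
$$\mathrm{rev}\equiv\mathrm{id}\ \text{ on }N,\qquad |x|\equiv|x|_0+|x|_1.$$

Expressions with variables abbreviate terms in the usual way. The relation $\equiv$ is the least congruence containing the axioms. There are no implication rules.

**Theorem 1.** *Two regular terms of the same type have the same denotation if and only if they are provably equal in* REG.

**Theorem 2.** *Axiom 16 of [BLM], the bundle axiom, can be omitted from Theorem R and Theorem 1. Two equivalent rational terms without group prefix multiplication have an equality proof in which it never occurs.*

The second part of Theorem 2 answers a question left open in [BLM, §7]. Soundness in Theorem 1 is immediate. Sections 2–6 prove completeness, using Theorem R as a black box. Section 7 proves Theorem 2 by changing one step of the proof in [BLM].

### Method

With duplication, the outputs of neighbouring list items can interleave, as in $[x_0,\dots,x_n]\mapsto x_1x_0\,x_2x_1\cdots x_nx_{n-1}$. We first reduce every term, provably, to nested products of this kind.

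We then eliminate these products from the inside out. Conjugate products are given a common core. Distinct cores are replaced by independent string parameters, or by powers with unary exponents. A lemma on free groups shows that this replacement preserves every word equation satisfied by the outputs.

The products are the chained sums of [AFR]. Obtaining them from factorisation forests follows [DGK]. Provable surjections, conjugacy and bundling of list items are used in [BLM]. The algebraic tools are Baumslag's big powers lemma [Ba] and the matrix approach to word equations used by Guba [Gub].

## 2. Reasoning in REG

We use $=$ for equality of values or denotations. By (P), $\times$ is a categorical product on terms modulo $\equiv$. It distributes over the coproduct $+$, so we may reason with variables, tuples and case distinctions. A function placed under $(-)^*$ must depend only on its argument.

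For $f:A\to B^*$ put $\hom_f=\mathrm{flat}\circ f^*$. By naturality, Theorem R and (R), $\hom_f$ provably preserves $\varepsilon$ and concatenation, and
$$\hom_f[a]\equiv f(a),\qquad \hom_f\circ\hom_g\equiv\hom_{\hom_f\circ g},\qquad \mathrm{rev}\circ\hom_f\equiv\hom_{\mathrm{rev}\circ f}\circ\,\mathrm{rev}.$$

Let $A^+=A\times A^*$. Its inclusion in $A^*$ has a provable left inverse, so the list operations and their laws restrict to $A^+$. The maps first and last are built uniformly from atomic terms, and are therefore natural.

### Three uses of Theorem R

**Rational identities.** We identify a rational function with any rational term denoting it. If a tuple $\langle r_1,\dots,r_k\rangle$ of rational terms denotes a rational function, then it is provably equal to that rational term, because their projections are. Equations between composites of such tuples are therefore provable whenever true. We call them *rational identities*.

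**Landing.** A term $t$ *lands in* a set $L$ if $t\equiv\iota\circ t'$ for some term $t'$ and some rational $\iota$ with image contained in $L$. If rational maps $r,r'$ agree on $L$, then $r\circ t\equiv r'\circ t$. Landing is preserved by precomposition, and in the evident way by pairing, copairing, $(-)^*$ and rational postcomposition.

**Covers.** A finite family $e_i:C_i\to C$ is a *cover* if its copairing has a provable right inverse. Equations can be checked on a cover. Covers are closed under composition and products, and if $e$ is a cover then so is $e^+$.

Every type is inhabited, and rational relations have rational uniformisations [Ei, IX.8.2]. Hence every jointly surjective family of rational maps is a cover, and every rational injection has a provable left inverse.

### Arithmetic

For a constant string $u$ and $n\in N$, put $u^n=\hom_{1\mapsto u}(n)$.

**Lemma 3.** *For $\nu,\nu':A\to N$,*
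$$m+n\equiv n+m,\qquad \hom_{a\mapsto\nu(a)+\nu'(a)}(x)\equiv\hom_\nu(x)+\hom_{\nu'}(x),\qquad\hom_\nu\circ\,\mathrm{rev}\equiv\hom_\nu.$$

*Proof.* For the first two equations, substitute the binary strings $1^m0^n$ and $\hom_{a\mapsto0^{\nu(a)}1^{\nu'(a)}}(x)$ into the counting axiom. For the third, use the reversal law for $\hom$ and $\mathrm{rev}\equiv\mathrm{id}$ on $N$. ∎

Together with the laws for $\hom$, this gives
$$u^mu^n\equiv u^{m+n}\equiv u^nu^m,\qquad\hom_{a\mapsto u^{\nu(a)}}(x)\equiv u^{\hom_\nu(x)},$$
and $(u^k)^n\equiv u^n\cdots u^n$, with $k$ factors, for fixed $k$.

### Chains

Let $\mathrm{sh}:(A\times B)^+\to(B\times A)^*$ be
$$[(a_0,b_0),\dots,(a_n,b_n)]\mapsto[(b_0,a_1),\dots,(b_{n-1},a_n)].$$
It is built from projections and a shift, so it is rational and natural. For $f:A\times A\to B^*$ define
$$\mathrm{win}=\mathrm{sh}\circ\Delta^+,\qquad \mathrm{ch}_f=\hom_f\circ\,\mathrm{win}.$$
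Thus the *chain* $\mathrm{ch}_f$ with *window function* $f$ sends $[a_0,\dots,a_n]$ to $f(a_0,a_1)\cdots f(a_{n-1},a_n)$. Naturality gives
$$\mathrm{ch}_{(a,b)\mapsto k(r(a),\,l(b))}\equiv\hom_k\circ\,\mathrm{sh}\circ\langle l,r\rangle^+.\tag{1}$$

For $v:D\to B^*$ and $y:D\times D\to B^*$ put
$$Z_{v,y}(X)=v(\mathrm{first}\,X)\ \mathrm{ch}_{(d,d')\mapsto y(d,d')v(d')}(X).$$
Its value on $[d_0,\dots,d_n]$ is $v(d_0)\,y(d_0,d_1)\,v(d_1)\cdots v(d_n)$.

**Lemma 4.** *The following are provable.*

- **(C1)** $\mathrm{ch}_f\circ g^+\equiv\mathrm{ch}_{f\circ(g\times g)}$.
- **(C2)** $\mathrm{ch}_f[a]\equiv\varepsilon$, *and* $\mathrm{ch}_f(xx')\equiv\mathrm{ch}_f(x)\,f(\mathrm{last}\,x,\mathrm{first}\,x')\,\mathrm{ch}_f(x')$.
- **(C3)** *If $f(a,b)\equiv q(a)p(b)$, then* $\mathrm{ch}_f([a]x[b])\equiv q(a)\hom_{c\mapsto p(c)q(c)}(x)\,p(b)$.
- **(C4)** *If $v(d)\equiv P(d)Q(d)$, then*
$$Z_{v,y}(X)\equiv P(\mathrm{first}\,X)\ \mathrm{ch}_{(d,d')\mapsto Q(d)y(d,d')P(d')}(X)\ Q(\mathrm{last}\,X).$$
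- **(C5)** *For $e:D\to A^+$, we have $\mathrm{ch}_f\circ\mathrm{flat}\circ e^+\equiv Z_{v,y}$, where $v=\mathrm{ch}_f\circ e$ and $y(d,d')=f(\mathrm{last}\,e(d),\mathrm{first}\,e(d'))$.*
- **(C6)** $\mathrm{rev}(\mathrm{ch}_f(x))\equiv\mathrm{ch}_{(a,b)\mapsto\mathrm{rev}\,f(b,a)}(\mathrm{rev}\,x)$.

*Proof.* (C1) is naturality. For (C2), the corresponding equations for win are rational identities in $\Delta^+x$ and $\Delta^+x'$; apply $\hom_f$ to them. By (1), (C3) is a rational identity once $\langle p,q\rangle$ has been applied to all items.

For (C4), write $\langle\mathrm{id},P,Q,\mathrm{id}\rangle^+X=[(l_i,p_i,q_i,r_i)]_i$. By (1), each side is obtained from this list by a rational map into $(B^*+D\times D)^*$, followed by $\hom_{[\mathrm{id},y]}$. Both rational maps output
$$[p_0,q_0,(r_0,l_1),p_1,q_1,\dots,p_n,q_n],$$
so they are provably equal.

For (C5), it suffices to treat $e=\mathrm{id}$, with win in place of $\mathrm{ch}_f$. If $x'=\Delta^+x$, then
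$$(\mathrm{first}\,x,\ \mathrm{win}\,x,\ \mathrm{last}\,x)\equiv(\mathrm{fst}\,\mathrm{first}\,x',\ \mathrm{sh}\,x',\ \mathrm{snd}\,\mathrm{last}\,x'),$$
which is a rational function of $x'$. Apply (1), taking the first two components as $l$ and the third as $r$. The claim becomes a rational identity in $(\Delta^+)^+X$.

For (C6), let $\iota=\hom_{(a,b)\mapsto[a,b]}$, a rational injection. Let trim delete the first and last items of a list, returning $\varepsilon$ on lists of length at most one. Then
$$\iota\circ\mathrm{win}\equiv\mathrm{trim}\circ\hom_{a\mapsto[a,a]}.$$
Both maps on the right commute with rev. For trim, this is checked on the cover $\varepsilon$, $[a]$, $[a]x[b]$. Also $\mathrm{rev}\circ\iota\equiv\iota\circ\mathrm{swap}^*\circ\mathrm{rev}$. Cancelling $\iota$ gives $\mathrm{win}\circ\mathrm{rev}\equiv\mathrm{swap}^*\circ\mathrm{rev}\circ\mathrm{win}$, and (C6) follows from the reversal law for $\hom$. ∎

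## 3. A provable normal form

Let $\Lambda_0$ be a copy of the finite alphabet used for string representations. Fix the alphabet $\Gamma$ consisting of the *digits* $0,1,2$ and the *separators* $\Lambda=\Lambda_0\cup\{\#\}$. Put $W=\Gamma^*$ and $V=\{0,1,2\}^*$.

A *word map* $W^m\to W^k$ is a tuple of concatenations of variables and letters. A *chain scheme* is a term
$$T:(W^m)^+\to W^{2m+k},\qquad T(x)=(\mathrm{first}\,x,\ \mathrm{last}\,x,\ c_1(x),\dots,c_k(x)).$$
Here each $c_j(x)$ is either $\mathrm{ch}_{w_j}(x)$ (*forward*) or $\mathrm{ch}_{w_j}(\mathrm{rev}\,x)$ (*backward*), for a word map $w_j:W^m\times W^m\to W$.

The *normal* terms form the least class of terms with codomains $W^m$ that is closed under $\equiv$ and the following rules.

- **(N1)** Constants $1\to W^m$ are normal.
- **(N2)** If $\pi,\pi'$ are normal, so are $\pi\times\pi'$ and $\omega\circ\pi$ for a word map $\omega$.
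- **(N3)** If $(e_i)$ is a cover and every $\pi\circ e_i$ is normal, so is $\pi$.
- **(N4)** If $\pi$ is normal, so is $T\circ\pi^+$ for a chain scheme $T$.

A term is *strictly normal* if it has a derivation in which, at every use of (N4), all components of $\pi$ land in $\Gamma^+$ and all the words $w_j$ are nonempty.

**Proposition 5.** *Every regular term $C\to W^m$ is strictly normal.*

The proof occupies the rest of this section.

### Prime terms

A function $W\to W$ is *left sequential* if it is computed by a complete deterministic automaton emitting a word on each transition. *Right sequential* is the mirror notion.

For $x=w_0\lambda_1w_1\cdots\lambda_nw_n$, with $w_i\in V$ and $\lambda_i\in\Lambda$, put
$$\mathrm{split}(x)=[(w_0,\lambda_1),\dots,(w_{n-1},\lambda_n)]\in(W\times\Lambda)^*.$$
A *block map* is a term $\hom_\beta\circ\,\mathrm{split}$, where each $\beta(w,\lambda)$, for fixed $\lambda$, is a word in $w$, $\mathrm{rev}\,w$ and letters. The *primes* are the map $x\mapsto0x$, the left and right sequential functions, and the block maps.

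**Lemma 6.** *Every term $W\to W$ is provably a composite of primes.*

*Proof.* By functoriality, every term is a composite of rational terms and terms $G(q)$, where $G(-)$ is a type with one hole and $q$ is an instance of $\Delta$ or rev.

We may assume that $q$ is $\Delta:V\to V\times V$ or $\mathrm{rev}:V\to V$. Indeed, take a rational injection $i:A\to V$ that uses only the digits $0,1$, with left inverse $j$. Then $\Delta_A\equiv(j\times j)\circ\Delta_V\circ i$. For $x\in A^*$,
$$\mathrm{rev}\big(\hom_{a\mapsto2\,\mathrm{rev}(i(a))}(x)\big)\equiv\hom_{a\mapsto i(a)\,2}(\mathrm{rev}\,x).$$
The homomorphism on the right is a rational injection, so this expresses $\mathrm{rev}\,x$ using only reversal on $V$.

So let $q:V\to Y$, with $Y=V$ or $Y=V\times V$. Let $n:G(X)\to(X+\Lambda_0)^*$ be the string representation that keeps the elements at the hole as single items. It is rational and injective. It is also natural in $X$, since it is defined by recursion on $G$ from natural list operations and fixed encodings.

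For $k:X\to W$, let $\hat k:(X+\Lambda_0)^*\to W$ be the homomorphism that applies $k$ on $X$ and keeps the letters of $\Lambda_0$. Define $h:Y\to W$ by $w\mapsto w\#$ or $(w,w')\mapsto w\#w'\#$. The rational injection $\hat h\circ n$ has a rational left inverse $r$, and naturality gives
$$G(q)\equiv r\circ\widehat{h\circ q}\circ n.$$
Let $k(w)=w\#$. The map $\mathrm{split}\circ\hat k$ provably replaces each item $w\in V$ by $(w,\#)$ and each item $\lambda$ by $(\varepsilon,\lambda)$. Thus $\widehat{h\circ q}$ is $\hat k$ followed by the block map with $\beta(w,\#)=h(q(w))$ and $\beta(w,\lambda)=\lambda$ for $\lambda\ne\#$.

It remains to decompose rational maps $W\to W$. By the Elgot–Mezei theorem [EM], each has the form $x\mapsto r_2(r_1(0x))$, with $r_1$ right sequential and $r_2$ left sequential. The added letter accounts for the empty input, and the intermediate alphabet is coded by words of fixed length. Theorem R makes this decomposition provable. ∎

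### Systems

Let $\mu:W\to S$ be a morphism to a finite monoid. A term has *colour* $s$ if it lands in $\mu^{-1}(s)$. Colours multiply under concatenation. If $v,y$ have colours $s,t$ with $sts=s$, then $Z_{v,y}$ has colour $s$. This is because it is the flattening of a term landing in
$$\mu^{-1}(s)\times\big(\mu^{-1}(t)\times\mu^{-1}(s)\big)^*.\tag{2}$$

Let $\Theta$ be a finite tuple of terms $W\to W$ containing the identity. Write $\Theta\pi$ for the tuple of all members of $\Theta$ applied to all components of $\pi$. We call $(\mu,\Theta)$ a *system* if each $\theta\in\Theta$ satisfies the following conditions.

- **(S1)** For a constant $w$, the term $\theta(w)$ is provably a constant.
- **(S2)** If $v,y$ have colours, then $\theta(vy)$ is provably a word in $\Theta v$ and $\Theta y$.
- **(S3)** If $v,y$ have colours $s,t$ with $sts=s$, then $\theta(Z_{v,y}(X))$ is provably a word in $\Theta v(\mathrm{first}\,X)$, $\Theta v(\mathrm{last}\,X)$, and chains on $X$ or $\mathrm{rev}\,X$. The window functions of these chains are words in $\Theta v(d)$, $\Theta v(d')$, $\Theta y(d,d')$ and $\Theta y(d',d)$.

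**Lemma 7.** *Every left or right sequential function and every block map belongs to a system.*

*Proof.* For a left sequential function, let $\mu$ be the transition morphism. Let $\Theta$ consist of the identity and the functions $r_q$ computed from the states $q$. Condition (S1) follows from Theorem R. For colours $s,t$ we have $r_q(vy)\equiv r_q(v)\,r_{qs}(y)$. If $sts=s$, an identity between rational maps on the set (2) gives
$$r_q(Z_{v,y}(X))\equiv r_q(v(\mathrm{first}\,X))\ \mathrm{ch}_{(d,d')\mapsto r_{qs}(y(d,d'))\,r_{qst}(v(d'))}(X).$$
The right sequential case is symmetric, after applying (C4) with $P=\varepsilon$ and $Q=v$.

Now let $p=\hom_\beta\circ\,\mathrm{split}$. For $x=w_0\lambda_1\cdots\lambda_nw_n$, put $\mu(x)=\lambda_1$ if $n\ge1$, and $\mu(x)=1$ otherwise. This is a morphism for the product $\lambda\lambda'=\lambda$. Put $\mathrm{pre}\,x=w_0$ and $\mathrm{suf}\,x=w_n$. Let $\mathrm{mid}\,x$ be $\hom_\beta$ applied to $\mathrm{split}(x)$ with its first item, if any, removed. Take
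$$\Theta=(\mathrm{id},\ p,\ \mathrm{mid},\ \mathrm{pre},\ \mathrm{suf},\ \mathrm{rev}\circ\mathrm{pre},\ \mathrm{rev}\circ\mathrm{suf}).$$

Condition (S1) follows from Theorem R and (R). In colour $1$ we have $\mathrm{pre}\,x\equiv\mathrm{suf}\,x\equiv x$ and $p(x)\equiv\mathrm{mid}\,x\equiv\varepsilon$. In colour $\lambda$ we have $p(x)\equiv\beta(\mathrm{pre}\,x,\lambda)\,\mathrm{mid}\,x$.

For (S2), let $v,y$ have colours $s,t$. Then $\mathrm{pre}(vy)$ is $\mathrm{pre}(v)\,\mathrm{pre}(y)$ if $s=1$, and $\mathrm{pre}(v)$ otherwise. The rule for suf is symmetric. Further,
$$\mathrm{mid}(vy)\equiv\begin{cases}\mathrm{mid}\,y&\text{if }s=1,\\ \mathrm{mid}\,v&\text{if }t=1,\\ \mathrm{mid}(v)\ \beta(\mathrm{suf}(v)\,\mathrm{pre}(y),t)\ \mathrm{mid}(y)&\text{otherwise.}\end{cases}$$
Each formula is a rational identity on the given colour classes, followed by $\hom_\beta$ where appropriate. Reversals are expanded by (R).

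For (S3), write $Z=Z_{v,y}(X)$. If $s=1$, then $t=1$, and only $\mathrm{rev}\,Z$ needs attention. It has the required form by (C6).

If $s\ne1$, write $v\equiv PQ$, where $Q=\mathrm{suf}\circ v$ and $P$ lands in $\Gamma^*\Lambda$, and apply (C4). The initial factor and the window function now land in $\Gamma^*\Lambda$, and the final factor lands in $V$. On such arguments split distributes over flattening. Hence
$$\mathrm{pre}\,Z\equiv\mathrm{pre}\,v(\mathrm{first}\,X),\quad\mathrm{suf}\,Z\equiv\mathrm{suf}\,v(\mathrm{last}\,X),\quad\mathrm{mid}\,Z\equiv\mathrm{mid}\,v(\mathrm{first}\,X)\ \mathrm{ch}_g(X),$$
where $g(d,d')=p\big(\mathrm{suf}(v(d))\,y(d,d')\,v(d')\big)$. By (S2) and the formulas for colour $1$, the function $g$ has the required form. ∎

**Lemma 8.** *Let $(\mu,\Theta)$ be a system and let $\pi$ be normal. There is a cover $(e_i)$ such that all components of each $\pi\circ e_i$ have colours and each $\Theta\pi\circ e_i$ is normal.*

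*Proof.* We use induction on the derivation. Constants are handled by (S1), and word maps by (S1) and (S2). For products take products of covers, and for (N3) compose covers.

Consider $\tau=T\circ\pi^+$. By induction, after passing to a cover, the domain of $\pi$ is $C=\sum_{i\in I}C_i$. On $C_i$, the term $\pi$ has a tuple of colours $t_i\in S^m$ and $\Theta\pi$ is normal.

By (C2) and (R), $\tau(xx')\equiv\tau(x)\star\tau(x')$ for the word map
$$(l,r,c)\star(l',r',c')=(l,r',c''),\qquad c_j''=\begin{cases}c_j\,w_j(r,l')\,c_j'&\text{for forward }j,\\ c_j'\,w_j(l',r)\,c_j&\text{for backward }j.\end{cases}$$
The same formula makes $S^{2m+k}$ a finite semigroup. Let $\sigma:I^+\to S^{2m+k}$ be the morphism with $\sigma(i)=(t_i,t_i,1)$.

We use Simon's factorisation forest theorem [Si] in the following form (see [GK]). The set $I^+$ is a finite union of languages given by expressions built from letters, union, concatenation and $(-)^+$, such that $\sigma$ is constant on every subexpression. In particular, $\sigma(E)$ is idempotent for every subexpression $E^+$.

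Read such an expression $E$ as a type, with $i$ read as $C_i$, union as $+$ and concatenation as $\times$. Let $e_E$ be its flattening map into $C^+$. These maps are rational and jointly surjective, so they form a cover. We show by induction on $E$ that $\tau\circ e_E$ has colours $\sigma(E)$ and that $\Theta\tau\circ e_E$ is normal.

For letters, use $\tau[a]\equiv(\pi a,\pi a,\varepsilon)$. For unions, use (N3). For concatenations, use $\star$, (S1), (S2) and (N2).

For $E^+$, write $\tau\circ e_E=(l,r,c)$ and let $X$ be the input. The first two parts of $\tau\circ e_{E^+}$ are $l(\mathrm{first}\,X)$ and $r(\mathrm{last}\,X)$. By (C5) and (R), its $j$-th chain is

- $Z_{c_j,y}(X)$ with $y(d,d')=w_j(r(d),l(d'))$, in the forward case;
- $Z_{c_j,y}(\mathrm{rev}\,X)$ with $y(d,d')=w_j(l(d),r(d'))$, in the backward case.

Since $\sigma(E)$ is idempotent, the colours $s$ of $c_j$ and $t$ of $y$ satisfy $sts=s$. So the colours are as claimed. By (S1) and (S2), $\Theta y$ is a word map in the values of $\Theta\tau\circ e_E$ at $d$ and $d'$. Now (S3) and (C1) give
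$$\Theta\tau\circ e_{E^+}\equiv\omega\circ T'\circ(\Theta\tau\circ e_E)^+\tag{3}$$
for a word map $\omega$ and a chain scheme $T'$. This term is normal. ∎

*Proof of Proposition 5.* There is a rational surjection $W\to C$, so by (N3) we may assume $C=W$.

The identity on $W$ is normal. Indeed, cover $W$ by $1$ and $\Gamma^+$, and on $\Gamma^+$ use $x\equiv[\mathrm{first}\,x]\,\mathrm{ch}_{(a,b)\mapsto[b]}(x)$. By Lemmas 7 and 8 and rules (N2) and (N3), a normal tuple remains normal when we adjoin a prime applied to one of its components. Lemma 6 now shows that every term $W\to W^m$ is normal.

For strictness, apply the construction of Lemma 8 with $\Theta=(\mathrm{id})$ and the morphism $\mu$ that records whether a word is empty. This is a system. The new derivation uses (N4) only in (3). There, every input component either is provably empty or lands in $\Gamma^+$, and we first delete the empty ones by a word map. If $c_j$ is provably empty, so is $Z_{c_j,y}$, and no chain is needed for it. Otherwise its window word contains the variable $c_j(d')$ and is nonempty. ∎

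## 4. Patterns

A *cell* is a type $(\Gamma^+)^r\times N^s$, with *string variables* $X_1,\dots,X_r$ and *exponents* $n_1,\dots,n_s$. A *parameter type* is a finite sum of cells. Up to provable isomorphism, parameter types are closed under products.

A *pattern* on a cell is a concatenation of letters, string variables, and powers $u^{n_j}$ with constant $u\in\Gamma^+$. By Lemma 3, we may take all bases $u$ primitive.

A *refinement* of a parameter type is obtained by repeatedly splitting a cell into the cases $n=0$ and $n=n'+1$. Refinement is a provable isomorphism and takes patterns to patterns. Any two refinements have a common refinement. A *pattern map* $A\to W^m$ is a term that is provably a tuple of patterns on each cell of some refinement of $A$.

Splitting every exponent once more, and writing $u^{n+1}\equiv uu^n$, gives the following observation.

> **(∗)** On each cell of a suitable refinement, each component of a pattern map is the empty pattern, or begins with a letter or a string variable. In the latter case it lands in $\Gamma^+$.

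**Lemma 9 (division).** *Let $p,q:A\to W$ be pattern maps such that $p(a)$ is a prefix of $q(a)$ for all $a$. Then $q\equiv ph$ for a pattern map $h$. In particular, pattern maps with equal denotations are provably equal.*

*Proof.* We can work cell by cell and divide by the factors of $p$ successively. So assume that $p$ is a single factor.

If $p$ is a letter or a string variable, apply (∗) to $q$. String variables can be given arbitrary first letters independently. So $q$ must begin with the same factor as $p$ on every cell.

Let $p=u^n$. On a cell where $q$ is a pattern, $p$ becomes a constant word, or a power followed by a constant word. Letters have been dealt with, so we may assume that $q$ is a pattern and $p=u^n$.

The exponent $n$ must occur in $q$. Write $q=q_0w^nq_1$, where $n$ does not occur in $q_0$. Letting $n$ grow gives the equality of infinite words
$$q_0w^\omega=u^\omega$$
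for all values of the other variables. We move $w^n$ to the front while preserving this property.

Since $u,w$ are primitive, $|u|=|w|$, and every value of $q_0$ is a suffix of a power of $w$. The last factor of $q_0$ therefore cannot be a string variable. There are two remaining cases.

- If it is a letter $a$, then $w=w'a$. Use the rational identity $a(w'a)^n\equiv(aw')^na$.
- If it is a power $v^m$, then every power of $v$ is a suffix of a power of $w$. By primitivity $v=w$. Use $w^mw^n\equiv w^nw^m$.

Each step shortens $q_0$. When it is empty, $w=u$, and the remaining pattern is $h$.

Finally, if $p=q$, then $h$ is always empty. It is therefore the empty pattern on every cell. ∎

## 5. A genericity lemma

This section is purely semantic. Let $F\supseteq W$ be the free group on $\Gamma$. We use the following standard facts.

- The centraliser of a nontrivial element of $F$ is infinite cyclic. Hence commutation is transitive on nontrivial elements.
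- Two noncommuting elements of $F$ freely generate a free subgroup.
- $F$ embeds in $\mathrm{SL}_2(\mathbb Z)$.
- **Big powers** [Ba]. If $g_1,\dots,g_k\in F$ are nontrivial, $k\ge1$, and consecutive ones do not commute, then $g_1^n\cdots g_k^n\ne1$ for all large $n$.
- The Zariski closure of a submonoid of a linear algebraic group is a subgroup. Its identity component is open, irreducible, normal and of finite index.

**Lemma 10.** *Let $M$ be a monoid, and let $h,k:M\to F$ be morphisms that send only $1$ to $1$. Suppose that $h(M)$ is noncommutative and that $h(x)$ commutes with $k(x)$ for all $x$. Then $h=k$.*

*Proof.* Given $x\ne1$, choose $y$ such that $h(y)$ does not commute with $h(x)$. Let $\alpha,\beta$ generate the centralisers of $h(x),h(y)$. Then
$$h(x)=\alpha^p,\quad k(x)=\alpha^{p'},\quad h(y)=\beta^q,\quad k(y)=\beta^{q'}$$
with nonzero exponents. The hypothesis at $xy$ says that $\alpha^p\beta^q\alpha^{p'}\beta^{q'}=\alpha^{p'}\beta^{q'}\alpha^p\beta^q$. Both sides are reduced words in the free generators $\alpha,\beta$. Hence $p=p'$. ∎

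**Lemma 11.** *Let $h_1,\dots,h_r:M\to F$ and $\Xi:M\to\mathbb Z^s$ be monoid morphisms such that:*

1. *each $h_i$ has noncommutative image and sends only $1$ to $1$;*
2. *for $i\ne j$, there is no $\gamma\in F$ with $h_i=\gamma h_j\gamma^{-1}$;*
3. *$\Xi(M)$ spans $\mathbb Q^s$.*

*Let $E(X,n)$ be a product of constants from $F$, factors $X_i^{\pm1}$, and factors $u^{\pm n_j}$ with $u\in F$. Suppose that, for some $L\ge1$, we have $E(h(x^L),\Xi(x^L))=1$ for all $x\in M$. Then $E=1$ on all of $F^r\times\mathbb Z^s$.*

*Proof.* Moving constants to the right, write the function $E$ as $E_1\cdots E_k\gamma_0$, where each $E_i$ has one of two forms:

- $\gamma X_j^e\gamma^{-1}$, with $e\ne0$;
- $v^{\ell(n)}$, with $v\ne1$ and $\ell$ a nonzero integer linear form.

Choose $k$ minimal. Taking $x=1$ shows that $\gamma_0=1$. Suppose that $k\ge1$.

Define the *base* of $E_i$ at $x$ to be $\gamma h_j(x)\gamma^{-1}$ or $v$, respectively. Consider the following finitely many conditions on $x$:

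- (a) $h_j(x)=1$ for a given factor of the first form, or $\ell(\Xi(x))=0$ for a given factor of the second form;
- (b) the bases of two given consecutive factors commute at $x$.

*Each condition fails for some $x$.* For (a), this follows from hypotheses 1 and 3. Suppose that a condition (b) holds for all $x$.

- If both bases are constants, they are powers of one element, and the two factors merge or cancel.
- If exactly one is constant, then some $h_j(M)$ lies in a cyclic group, contrary to hypothesis 1.
- If neither is constant, Lemma 10 gives $\gamma h_j\gamma^{-1}=\gamma'h_{j'}\gamma'^{-1}$. Then $j=j'$ by hypothesis 2. Also $\gamma=\gamma'$, since $h_j(M)$ has trivial centraliser. Again the factors merge or cancel.

Merging or cancelling contradicts the minimality of $k$.

*All the conditions fail for a single $x$.* Let $H$ be the Zariski closure of the image of $(h,\Xi)$ in $\mathrm{SL}_2(\mathbb C)^r\times\mathbb C^s$. Let $H^\circ$ be its identity component, of index $d$. Each condition is given by polynomial equations. If a condition fails at $x$, it also fails at $x^d$, whose image is in $H^\circ$. So each defines a proper closed subset of the irreducible set $H^\circ$. The complement of their union in $H^\circ$ is nonempty and open in $H$, so it meets the image of $M$.

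For such an $x$, the values $g_i=E_i(h(x),\Xi(x))$ are nontrivial, and consecutive ones do not commute. The value of $E$ at $x^n$ is $g_1^n\cdots g_k^n$. For a large multiple $n$ of $L$, this contradicts the big powers lemma. ∎

## 6. Parametrisation and completeness

For $R\subseteq W^m$, let $\mathrm{cl}(R)$ be the set of tuples satisfying every word equation, with constants, that holds throughout $R$. This is a closure operator, and
$$\omega(\mathrm{cl}\,R)\subseteq\mathrm{cl}(\omega R),\qquad\mathrm{cl}\,R\times\mathrm{cl}\,R'\subseteq\mathrm{cl}(R\times R')\tag{4}$$
for word maps $\omega$. The second inclusion follows by treating each of the two arguments in turn as constants.

Call a term $\pi:C\to W^m$ *parametrisable* if
$$\pi\equiv\varphi\circ\rho\qquad\text{and}\qquad\operatorname{im}\varphi\subseteq\mathrm{cl}(\operatorname{im}\pi)$$
for some term $\rho:C\to A$ and some pattern map $\varphi:A\to W^m$.

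Parametrisable terms are closed under the rules (N1)–(N3). For (N2), use (4). For (N3), take the copairing of the pattern maps, and precompose the sum of the maps $\rho_i$ with a section of the cover. The next lemma is the main step towards (N4).

**Lemma 12.** *Let $\varphi:A\to W^m$ be a pattern map whose components are never empty. Let $T$ be a chain scheme whose words $w_j$ are nonempty. Then $\tau=T\circ\varphi^+$ is parametrisable.*

*Proof.* Refine $A$ so that $\varphi$ is a tuple of patterns on every cell. The window functions of $\tau$ are the maps $f(a,b)=w_j(\varphi a,\varphi b)$. Each is a pattern map that is never empty. Its length has the form $|f(a,b)|=\ell(a)+\ell'(b)$.

**Step 1: loops and conjugacy.** Fix $z\in A$. A *loop* is a nonempty list over $A$ that begins and ends with $z$. Loops form a monoid $M$ under gluing at $z$, with identity $[z]$. Each $\mathrm{ch}_f$ restricts to a morphism $M\to F$.

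Call $f$ *periodic* if $\mathrm{ch}_f(M)$ is commutative. Call $f$ and $g$ *conjugate* if there is $\gamma\in F$ such that
$$\mathrm{ch}_f(x)\,\gamma=\gamma\,\mathrm{ch}_g(x)\qquad\text{for all }x\in M.$$
We assign to each window function $f$ of $\tau$ a conjugate *representative* $g$. For the nonperiodic ones, we choose one member of each conjugacy class.

**Step 2: periodic representatives.** Let $\xi_1,\dots,\xi_s:A\to N$ list the indicator functions of the cells and all the exponent variables, each extended by zero outside its cell. These functions are linearly independent.

Let $f$ be periodic. Then $\mathrm{ch}_f(M)\subseteq u^*$ for a primitive word $u$. For a loop $[a_0,\dots,a_n]$, the length formula gives
$$|\mathrm{ch}_f[a_0,\dots,a_n]|=\sum_{i=1}^n|f(a_i,a_i)|.$$
The loops $[z,z]$ and $[z,a,z]$ show that $|u|$ divides $|f(a,a)|$. The pattern $f(a,a)$ contains no string variable, since all its values are factors of $u^\omega$. Therefore
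$$\nu(a):=|f(a,a)|/|u|=\sum_ic_i\,\xi_i(a)$$
with nonnegative integers $c_i$. Take $g(a,b)=u^{\nu(b)}$. This is a pattern map that is never empty, and $\mathrm{ch}_f=\mathrm{ch}_g$ on $M$.

**Step 3: conjugate chains have interleaved factorisations.** Let $g$ be the representative of $f$, with conjugator $\gamma$. Put
$$c(a)=f(z,a)^{-1}\,\gamma\,g(z,a)=f(a,z)\,\gamma\,g(a,z)^{-1}\in F.$$
The two expressions agree because of the loop $[z,a,z]$. For any $x=[a_0,\dots,a_n]$, the loop $[z]x[z]$ gives
$$\mathrm{ch}_f(x)\,c(a_n)=c(a_0)\,\mathrm{ch}_g(x).\tag{5}$$
Fix $K\ge1$. For $x=(a_0,\dots,a_K)$ define
$$P(x)=\mathrm{ch}_f(x)\,c(a_K)=c(a_0)\,\mathrm{ch}_g(x),\qquad Q(x)=c(a_0)^{-1}\mathrm{ch}_f(x)=\mathrm{ch}_g(x)\,c(a_K)^{-1}.$$

*Claim: for all large $K$, the functions $P,Q$ take values in $W$ and are denoted by pattern maps.*

Exchanging $f$ and $g$ inverts $c$ and exchanges $P$ and $Q$. So it suffices to treat $P$.

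Let $f_0=f(z,z)$ and $g_0=g(z,z)$. For large $j$, the element $\delta=f_0^j\gamma=\gamma g_0^j$ belongs to $W$. Indeed, its reduced form is long, and any inverse letter in it would have to lie both among the last $|\gamma|$ letters and among the first $|\gamma|$ letters. Now
$$P(x)=\big(f_0^jf(z,a_0)\big)^{-1}\big(\delta\,\mathrm{ch}_g([z]x)\big)=\big(\mathrm{ch}_f(x[z])\,\delta\big)\big(g(a_K,z)g_0^j\big)^{-1}.$$
This has the form $p^{-1}q=q'p'^{-1}$ for four pattern maps. Hence $qp'=pq'$, so one of $p(x),q(x)$ is a prefix of the other. By Lemma 9, it remains to show that $|q(x)|-|p(x)|\ge0$.

This difference is the exponent sum of $P(x)$. On each cell of $A^{K+1}$, it is an affine function of the nonnegative quantities $|X_i|-1$ and $n_i$.

- The expression $c(a_0)\,\mathrm{ch}_g(x)$ shows that the coefficients belonging to $a_1,\dots,a_K$ are nonnegative.
- The expression $\mathrm{ch}_f(x)\,c(a_K)$ shows the same for $a_0$.
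- Since $g$ is never empty, the constant term is at least $K-K_0$. Here $K_0$ bounds the absolute values of the constant terms of the exponent sum of $c$ on the finitely many cells of $A$.

This proves the claim.

**Step 4: common cores.** Choose one $K$ that works for all window functions of $\tau$. Put $L=2K+1$ and $B=A^L$. Let $e:B\to A^+$ list the entries of a block $b=(b_0,\dots,b_{2K})$. Write $P(b)$ for $P(b_0,\dots,b_K)$ and $Q(b)$ for $Q(b_K,\dots,b_{2K})$. Put
$$\hat g(b,b')=\mathrm{ch}_g[b_K,\dots,b_{2K},b_0',\dots,b_K'].$$
By (5), the following equations between pattern maps are true. By Lemma 9, they are provable:
$$\mathrm{ch}_f(e(b))\equiv P(b)Q(b),\qquad Q(b)\,f(b_{2K},b_0')\,P(b')\equiv\hat g(b,b').$$
For $X\in B^+$, the laws (C5) and (C4) now give
$$\mathrm{ch}_f(\mathrm{flat}(e^+X))\equiv P(\mathrm{first}\,X)\ \mathrm{ch}_{\hat g}(X)\ Q(\mathrm{last}\,X).\tag{6}$$
The middle factor depends on $f$ only through its representative.

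Let $\bar b$ be the mirror image of a block. Let $\bar X$ be $\mathrm{rev}\,X$ with every block mirrored. Then $\mathrm{rev}(\mathrm{flat}(e^+X))\equiv\mathrm{flat}(e^+\bar X)$, so (6) applied to $\bar X$ handles the backward chains.

Cover $A^+$ by the types $A^j$ for $1\le j<2L$, and the types $B\times B^*\times B\times A^j$ for $0\le j<L$. On the former, $\tau$ is itself a pattern map. On the latter, write the input as $(b,Y,b',t)$, put $X=[b]Y[b']$, and define the *cores*
$$\kappa_g^+=\mathrm{ch}_{\hat g}(X),\qquad\kappa_g^-=\mathrm{ch}_{\hat g}(\bar X).$$
By (6) and (C2), every chain of $\tau$ is provably a core multiplied on both sides by pattern maps of $(b,b',t)$. The other components of $\tau$ are pattern maps of $(b,b',t)$. Since $X$ has at least two items, the cores land in $\Gamma^+$, by (C2) and (∗).

For a periodic representative $g(a,a')=u^{\nu(a')}$, we have $\hat g(b,b')\equiv q(b)p(b')$, where
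$$p(b)=u^{\nu(b_0)+\dots+\nu(b_K)},\qquad q(b)=u^{\nu(b_{K+1})+\dots+\nu(b_{2K})}.$$
Let $n_i(Y)$ be the sum of $\xi_i$ over all entries of all blocks of $Y$. By (C3) and Lemma 3,
$$\kappa_g^+\equiv q(b)\,U\,p(b'),\qquad\kappa_g^-\equiv q(\bar b')\,U\,p(\bar b),\qquad\text{where }U=\prod_i(u^{c_i})^{n_i(Y)}.$$

Thus, on this member of the cover, $\tau\equiv\Phi\circ\rho$ for a pattern map $\Phi$ and the term
$$\rho(b,Y,b',t)=\big(b,\ b',\ t,\ (\kappa_g^\pm)_g,\ (n_i(Y))_i\big).$$
Here $g$ ranges over the nonperiodic representatives. Say there are $r$ of them.

**Step 5: the parameters are generic.** Take a word equation that holds on the image of $\Phi\circ\rho$, and fix arbitrary values of $b,b',t$. Substituting $\Phi$ gives an equation between patterns in string variables $X_g^\pm$ and exponents $n_i$. We must show that it holds for all values of these variables.

Define morphisms on $M$ by
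$$h_g^+(x)=\mathrm{ch}_g(x),\qquad h_g^-(x)=\mathrm{ch}_g(\mathrm{rev}\,x)^{-1},\qquad\Xi[a_0,\dots,a_n]=\sum_{i=1}^n\xi(a_i).$$
They satisfy the hypotheses of Lemma 11.

1. Each $g$ is nonperiodic and never empty, and reversal permutes the loops.
2. Two distinct morphisms with the same sign are not conjugate, by the choice of representatives. Two with opposite signs have exponent sums of opposite signs.
3. The image of $\Xi$ contains $\xi(z)$ and every $\xi(a)+\xi(z)$, and the $\xi_i$ are linearly independent.

Given $x\in M$, take $L-1$ copies of $z$ followed by the loop $x^L$. This list has length divisible by $L$. Let $Y$ be its division into blocks. Then
$$\kappa_g^+=\alpha_g\,h_g^+(x^L)\,\alpha_g',\qquad\kappa_g^-=\beta_g\,h_g^-(x^L)^{-1}\beta_g',\qquad n_i(Y)=L\,\xi_i(z)+\Xi_i(x^L),$$
where the words $\alpha_g,\alpha_g',\beta_g,\beta_g'$ do not depend on $x$.

These formulas define an invertible change of variables on $F^{2r}\times\mathbb Z^s$. After that change, our equation holds at $(h(x^L),\Xi(x^L))$ for every $x\in M$. By Lemma 11, it holds identically. Hence $\operatorname{im}\Phi\subseteq\mathrm{cl}(\operatorname{im}(\Phi\circ\rho))$.

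So $\tau$ is parametrisable on every member of the cover, and therefore parametrisable. ∎

**Theorem 13.** *Every regular term $C\to W^m$ is parametrisable.*

*Proof.* By Proposition 5, it remains to treat a strict use of (N4). Let $\pi\equiv\varphi\circ\rho$ be a parametrisation, where all components of $\pi$ land in $\Gamma^+$.

We first arrange that the components of $\varphi$ are never empty. Let $r$ be the rational map that fixes $(\Gamma^+)^m$ and sends all other tuples to one chosen element of $\operatorname{im}\pi$. Then $\pi\equiv r\circ\pi\equiv r\circ\varphi\circ\rho$. By (∗), on each cell of a suitable refinement, $r\circ\varphi$ is provably either $\varphi$ or that constant. So we may replace $\varphi$ by $r\circ\varphi$.

Lemma 12 now gives a parametrisation $T\circ\varphi^+\equiv\Phi\circ\rho'$. Hence
$$T\circ\pi^+\equiv\Phi\circ\rho'\circ\rho^+.$$
On lists of any fixed length, $T$ is a word map. Therefore (4) gives $\operatorname{im}(T\circ\varphi^+)\subseteq\mathrm{cl}(\operatorname{im}(T\circ\pi^+))$. It follows that $\operatorname{im}\Phi$ lies in this closure too. ∎

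**Proof of Theorem 1.** Let $f,g:C\to B$ have the same denotation. A rational injection $B\to W$ has a provable left inverse, so we may assume $B=W$. By Theorem 13,
$$\langle f,g\rangle\equiv\langle\varphi_1,\varphi_2\rangle\circ\rho,$$
where the pattern map $\langle\varphi_1,\varphi_2\rangle$ satisfies every word equation satisfied by $\langle f,g\rangle$. In particular, $\varphi_1=\varphi_2$. Lemma 9 gives $\varphi_1\equiv\varphi_2$, and so
$$f\equiv\varphi_1\circ\rho\equiv\varphi_2\circ\rho\equiv g.\qquad∎$$

## 7. Removing the bundle axiom

We now prove Theorem 2, using the terminology of [BLM].

In the proof of Theorem R, Axiom 16 is used only for the lemma that the concatenation map $(A^k)^*\times A^{<k}\to A^*$ is provably an isomorphism. As explained in [BLM, §7], this lemma is also the only use of groups in the aperiodic case. It is applied once, at the end of the induction in [BLM, §6], to prove
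$$\hom_f(x)\,w\equiv w\,\hom_g(x)$$
for a constant word $w$ of length $k\ge1$. At that point the following have been established.

1. We have $f(a)\,w=w\,g(a)$ for all $a$. Each of $f,g$ is a copairing of terms that are either nonempty constants or of the form $u\,h\,v$, with $|u|=|v|=k$ and $h$ a simple term.
2. Simple terms on this domain with equal denotations are provably equal.
3. For a simple term $h$ and a constant $u$, we have $\hom_{uh}(x)\,u\equiv u\,\hom_{hu}(x)$.

We finish from these facts by moving one letter at a time.

Write $w=w_1\cdots w_k$ and put $f_0=f$. We construct terms $f_j$ such that
$$f_j(a)\,w_{j+1}\cdots w_k=w_{j+1}\cdots w_k\,g(a)\qquad\text{for all }a.$$
We also maintain that every summand of $f_j$ is a nonempty constant, or a simple term that begins with at least $k-j$ explicit letters.

If $j<k$, every summand of $f_j$ begins with an explicit letter. The displayed equation forces this letter to be $w_{j+1}$. Hence $f_j\equiv w_{j+1}h$ for a simple term $h$. Put $f_{j+1}=h\,w_{j+1}$. Both properties are preserved, and fact 3 gives
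$$\hom_{f_j}(x)\,w_{j+1}\equiv w_{j+1}\,\hom_{f_{j+1}}(x).$$

After $k$ steps, $\hom_f(x)\,w\equiv w\,\hom_{f_k}(x)$ and $f_k=g$. By fact 2, $f_k\equiv g$. This completes their induction without Axiom 16 and without groups, which proves Theorem 2. ∎

The group-free assertion of Theorem 2 concerns rational terms only. Step 4 of Lemma 12 counts list items modulo $L$, so our proofs for first-order *regular* terms may still use groups.
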